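\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Nov}{\mathrm{Nov}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\abs}{|\cdot|}
\renewcommand{\Re}{\operatorname{Re}}
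\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A direct determination of the Rankin--Selberg $L$-factors for $\SO_5\x\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Cheng's theorem that the Rankin--Selberg $L$- and $\epsilon$-factors of generic representations of $\SO_5\x\GL_2$ over a $p$-adic field are those of the associated Weil--Deligne representation. The representation of $\GL_2$ may be reducible of Langlands' type. A single deformation from the tempered case bounds the poles from above, and two elementary choices of test data bound them from below. The corresponding theorem for Novodvorsky's integrals on $\GSp_4\x\GL_2$ follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb{Q}_p$ and a non-trivial character $\psi$ of $F$. Irreducible generic representations $\pi$ of $\SO_{2n+1}(F)$ and $\tau$ of $\GL_r(F)$ have $L$-parameters $\phi_\pi$ \cite{JS04} and $\phi_\tau$ \cite{HT01,Hen00}. There are three sources of local factors for the pair:
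\begin{itemize}
\item (WD) the Weil--Deligne representation $\phi_\pi\ot\phi_\tau$ \cite{Tate79};
\item (LS) Shahidi's local coefficients \cite{Sha90};
\item (RS) Soudry's Rankin--Selberg integrals \cite{Sou93}.
\end{itemize}
The first two give the same factors \cite{JS04}, and the third gives the same $\gamma$-factor \cite{Sou00,Kap15}. A $\gamma$-factor records only the quotient of two $L$-factors and cannot detect poles that they share. Identifying the $L$-factor of (RS) is therefore a separate problem.

Cheng \cite{Che21} treated this problem for $n=r=2$. For non-supercuspidal $\tau$ he appeals to theorems of Loeffler--Pilloni--Skinner--Zerbes \cite{LPSZ21} and Loeffler \cite{Loe24}. These rest on the type-by-type calculations of Takloo-Bighash and R\"osner--Weissauer for $\GSp_4$. For supercuspidal $\tau$ he combines Soudry's result on theta lifts \cite{Sou84} with the explicit theta correspondence and with the exponents of several families of representations. We give a direct proof that invokes none of these results.

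\subsection{Main results}

Call $\tau=\Ind(\chi_1,\chi_2)$ \emph{induced of Langlands' type} if $|\chi_1\chi_2^{-1}(\varpi)|\le1$ for a uniformizer $\varpi$. Such a $\tau$ has a unique irreducible quotient $\bar\tau$, and $\phi_{\bar\tau}=\chi_1\oplus\chi_2$. It is reducible only if $\chi_1=\chi_2\abs$, and then it contains a twist of the Steinberg representation $\St$. For irreducible $\tau$ put $\bar\tau=\tau$. The factors $L(s,\pi\x\tau)$ and $\epsilon(s,\pi\x\tau,\psi)$ of (RS) are recalled in \S\ref{SS:factors}.

\begin{thm}\label{T:main}
Suppose that $\pi$ is an irreducible generic representation of $\SO_5(F)$, and that the representation $\tau$ of $\GL_2(F)$ is irreducible generic or induced of Langlands' type. Then
\[
L(s,\pi\x\tau)=L(s,\phi_\pi\ot\phi_{\bar\tau}),\qquad
\epsilon(s,\pi\x\tau,\psi)=\epsilon(s,\phi_\pi\ot\phi_{\bar\tau},\psi).
\]
\end{thm}

The second theorem concerns Novodvorsky's factors \cite{Nov79}, recalled in \S\ref{SS:Nov}.

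\begin{thm}\label{T:Nov}
Suppose that $\pi$ is an irreducible generic representation of $\GSp_4(F)$ whose central character is a square, and let $\phi_\pi$ be its parameter in the sense of \cite{GT11}. For $\tau$ as above,
\[
L^{\Nov}(s,\pi\x\tau)=L(s,\phi_\pi\ot\phi_{\bar\tau}),\qquad
\epsilon^{\Nov}(s,\pi\x\tau,\psi)=\epsilon(s,\phi_\pi\ot\phi_{\bar\tau},\psi).
\]
\end{thm}

Both statements are from \cite{Che21}. Our contribution is the proof.

\subsection{Idea of the proof}

Let $D(s)$ be the ratio of the two $L$-factors in Theorem~\ref{T:main}.

For tempered data the integrals converge on $\Re s>0$, and the functional equation shows that $D$ is a polynomial in $q^{-s}$. This property propagates from the unitary axis to the whole family of unramified twists of the inducing data, and so to every pair $(\pi,\tau)$.

It remains to show that $D$ has no zero. For suitable data the integrals reduce to those of $\SO_5\x\GL_1$ and, if $\pi$ is induced from $\GL_2$, to those of $\GL_2\x\GL_2$. When $\tau$ is a discrete series, this excludes zeros from a half-plane, and the functional equation does the rest. When $\tau$ is a principal series, a zero of $D$ would produce a pole of the adjoint $L$-factor of $\pi$ at $s=1$. A generic $\pi$ has no such pole.

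The tools have precedents. Bounding poles by formal Laurent series goes back to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS83} and was developed by Kaplan \cite{Kap13}. Cheng \cite[\S4]{Che21} deforms one particular family of $\pi$ and concludes by a countability argument. We apply the same device to all $\pi$ and $\tau$ at once. The passage to $\GSp_4$ also follows \cite{Che21}. The open cell calculation of Proposition~\ref{P:GL2} is modelled on \cite[\S9]{JPSS83}, and Kaplan proves lower bounds of this kind for even orthogonal groups. The integral \eqref{E:J} is the auxiliary integral of \cite{Loe24}. The papers \cite{LPSZ21,Loe24} also compare with twists by characters, using Bessel models.

\subsection{Contents}

Section~\ref{S:RS} contains the definitions and the main results that we quote. Section~\ref{S:Nov} identifies good sections with Godement sections. The theorems are proved in Section~\ref{S:proof}.

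\subsection{Conventions}

Write $\fo$ for the ring of integers of $F$, $q$ for the order of the residue field, and $R=\C[q^{-s},q^s]$. Representations are smooth and complex, and induction is normalized. Characters of $F^\x$ are also viewed as characters of the Weil group and, through the determinant or the similitude $\nu$, of $\GL_r(F)$ and $\GSp_4(F)$. The Schwartz space of $F^k$ is $\cS(F^k)$. The measure on $F$ is self-dual for $\psi$, and $\fo^\x$ has volume $1$ in $F^\x$. We put
\[
t(\alpha)=\smat{\alpha}{}{}{1},\quad z(y)=\smat{1}{y}{}{1},\quad w=\smat{}{1}{1}{},\quad d_2=\smat{1}{}{}{-1},\quad e=(0,1),\quad Z_2=z(F).
\]

\section{Rankin--Selberg integrals and local factors}\label{S:RS}

The definitions and normalizations in this section are those of \cite{Sou93,Che21}.

\subsection{Groups}

Let $G=\SO_5(F)$ be defined by the anti-diagonal matrix with entries $1,1,2,1,1$. Let $H=\SO_4(F)$ be the stabilizer of the third basis vector. The group $H$ contains the elements
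\[
m(a)=\diag(a,1,a^*),\qquad n(y)=I_5-yE_{14}+yE_{25},\qquad
w_0=\left(\begin{smallmatrix}&&I_2\\&1&\\I_2&&\end{smallmatrix}\right),
\]
where $a\in\GL_2(F)$ and $a^*=w\,{}^ta^{-1}w$. Let $P=m(\GL_2(F))N$ be the upper triangular Siegel parabolic subgroup of $G$, and let $Q=P\cap H=m(\GL_2(F))n(F)$. Their modulus characters at $m(a)$ are $|\det a|^2$ and $|\det a|$. On the upper unitriangular subgroup $U$ of $G$ put $\psi_U(u)=\psi(u_{12}+u_{23}/2)$.

\subsection{Good sections}

From now on $\pi$ and $\tau$ are as in Theorem~\ref{T:main}, unless we say otherwise. Let $\cW(\pi)$ be the $\psi_U$-Whittaker model of $\pi$. Let $\Lambda$ be the $\psi^{-1}$-Whittaker functional on the space $\cV_\tau$ of $\tau$; it is unique up to a scalar. Let $\cW(\tau)$ consist of the functions $W'_v(a)=\Lambda(\tau(a)v)$.

Write $\omega_\tau$ for the central character, and put $\tau^*=\tau\ot\omega_\tau^{-1}$, with the same functional $\Lambda$. (The operator $\tau(d_2)$ identifies this with the usual model $a\mapsto\tau(a^*)$, whose functional is $\Lambda\circ\tau(d_2)$.) Then $\tau^*$ satisfies the same hypothesis as $\tau$, and its irreducible quotient has parameter $\phi_{\bar\tau}^\vee$.

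A \emph{holomorphic section} for $(\tau,s)$ is a map $\xi_s\colon H\to R\ot\cV_\tau$ that is right invariant under an open subgroup and satisfies
\[
\xi_s(m(a)n(y)h)=|\det a|^s\tau(a)\xi_s(h).
\]
Equivalently, it is an $R$-linear combination of standard sections. These sections form an $R$-module $I^{\rm hol}(\tau,s)$. The intertwining operator
\[
M(\tau,s)\xi_s(h)=\tau(d_2)\int_F\xi_s(w_0n(y)h)\,dy,
\]
continued meromorphically, takes values in $\C(q^{-s})\ot_R I^{\rm hol}(\tau^*,1-s)$. Multiplying it by the local coefficient gives $M^\dagger(\tau,s)$. This is the unique multiple of $M(\tau,s)$ that preserves the Whittaker functional
\begin{equation}\label{E:normalization}
\xi\longmapsto\int_F\Lambda\bigl(\xi(w_0n(y))\bigr)\psi(y)\,dy .
\end{equation}
The module of \emph{good sections} is
\[
I^{\rm gd}(\tau,s)=I^{\rm hol}(\tau,s)+M^\dagger(\tau^*,1-s)I^{\rm hol}(\tau^*,1-s).
\]

\subsection{Integrals and local factors}\label{SS:factors}

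Let $W\in\cW(\pi)$, and let $\chi$ be a character of $F^\x$. The Rankin--Selberg integrals for $\pi\x\tau$ and for $\pi\x\chi$ are
\begin{align*}
\Psi(W,\xi_s)&=\int_{(U\cap H)\backslash H}W(h)\Lambda(\xi_s(h))\,dh,\\
\Psi_1(s,W,\chi)&=\int_{F^\x}\int_F W\bigl(m\smat{\alpha}{}{y}{1}\bigr)\chi(\alpha)|\alpha|^{s-3/2}\,dy\,d^\x\alpha .
\end{align*}
By \cite{Sou93}, they converge absolutely for $\Re s\gg0$ and are rational in $q^{-s}$. Each can be made identically $1$, the first with a holomorphic section. They satisfy the functional equations
\begin{align}
\Psi(W,M^\dagger(\tau,s)\xi_s)&=\gamma(s,\pi\x\tau,\psi)\,\Psi(W,\xi_s),\label{E:FE2}\\
\Psi_1(1-s,W(\,\cdot\,g_0),\chi^{-1})&=\gamma(s,\pi\x\chi,\psi)\,\Psi_1(s,W,\chi),\label{E:FE1}
\end{align}
where $g_0\in G$ is a fixed Weyl element.

Let $I_{\pi\x\tau}(s)$ be the $R$-module spanned by the $\Psi(W,\xi_s)$ with $\xi_s$ good. It contains $1$, and it is a fractional ideal (Proposition~\ref{P:upper} reproves this). Its generator of the form $p(q^{-s})^{-1}$, with $p$ a polynomial and $p(0)=1$, is $L(s,\pi\x\tau)$. Finally,
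\[
\epsilon(s,\pi\x\tau,\psi)=\gamma(s,\pi\x\tau,\psi)\,\frac{L(s,\pi\x\tau)}{L(1-s,\pi\x\tau^*)} .
\]

\subsection{Quoted results}

Apart from classical facts about $\GL_2$, which are stated where they are used, we need three theorems. None of them concerns the $L$-factors of (RS).

\begin{thm}[\cite{Sou00,Kap15,JS04}]\label{T:gamma}
We have $\gamma(s,\pi\x\chi,\psi)=\gamma(s,\phi_\pi\ot\chi,\psi)$ and $\gamma(s,\pi\x\tau,\psi)=\gamma(s,\phi_\pi\ot\phi_{\bar\tau},\psi)$.
\end{thm}

The references treat irreducible $\tau$, and the reducible case follows at once. Indeed, \eqref{E:FE2} restricts to the functional equation for the Steinberg twist inside $\tau$, and the $\gamma$-factor of a Weil--Deligne representation does not depend on the monodromy operator.

\begin{thm}[\cite{Mui01,JS04}]\label{T:param}\leavevmode
\begin{enumerate}
\item There are irreducible tempered generic representations $\sigma_i$ of $\GL_{k_i}(F)$, for $1\le i\le l$, and $\pi_0$ of $\SO_{5-2k}(F)$, where $l\ge0$ and $k=\sum k_i\le2$, with the following properties. For $\la\in\C^l$ put
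\begin{align*}
\pi_\la&=\Ind\bigl(\sigma_1\abs^{\la_1}\ot\dots\ot\sigma_l\abs^{\la_l}\ot\pi_0\bigr),\\
\phi_\la&=\phi_{\pi_0}\oplus\bigoplus_i\bigl(\phi_{\sigma_i}\abs^{\la_i}\oplus\phi_{\sigma_i}^\vee\abs^{-\la_i}\bigr).
\end{align*}
Then $\pi\cong\pi_{\la^\circ}$ and $\phi_\pi=\phi_{\la^\circ}$ for some $\la^\circ\in\R_{>0}^l$. For purely imaginary $\la$, the unique generic irreducible summand of $\pi_\la$ is tempered, and its parameter is $\phi_\la$, which is bounded.
\item The adjoint $L$-factor $L(s,\Sym^2\phi_\pi)$ is regular at $s=1$.
\end{enumerate}
\end{thm}

For (2) see also \cite[Main Theorem (vii)]{GT11}. On generic representations of $\SO_5(F)\cong\GSp_4(F)/F^\x$, the parameters of \cite{JS04} and \cite{GT11} agree, since they have the same twisted $\gamma$-factors.

\begin{thm}\label{T:Whit}\leavevmode
\begin{enumerate}
\item \textup{(\cite{CS80,Sha78})} Consider a family of representations parabolically induced from the twists, indexed by $\la$, of an irreducible generic representation by unramified characters. For every $\la$ the Jacquet integral spans the one-dimensional space of Whittaker functionals. On a standard section it is entire in $\la$.
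\item \textup{(\cite{LM09} and \cite[Proposition III.2.2]{Wal03})} Suppose that $\pi$ and $\tau$ are tempered. For $W\in\cW(\pi)$, $W'\in\cW(\tau)$, $\varepsilon>0$ and $b=\diag(\alpha\beta,\beta)$,
\[
|W(m(b))|\ll|\alpha|^{3/2-\varepsilon}|\beta|^{2-\varepsilon},\qquad |W'(b)|\ll|\alpha|^{1/2-\varepsilon}.
\]
\end{enumerate}
\end{thm}

\section{Good sections and Novodvorsky's integrals}\label{S:Nov}

\subsection{The accidental isomorphism}

Let $\GSp_4(F)$ be the similitude group of $\smat{}{w}{-w}{}$, and let $v_1,\dots,v_4$ be the standard basis of $F^4$. Let $g\in\GSp_4(F)$ act by $\nu(g)^{-1}\wedge^2g$ on the space with ordered basis
\[
v_1\wedge v_2,\quad v_1\wedge v_3,\quad v_2\wedge v_3-v_1\wedge v_4,\quad v_2\wedge v_4,\quad v_4\wedge v_3 .
\]
This gives a surjection $\vartheta\colon\GSp_4(F)\to G$ with kernel $F^\x$. It pulls $\psi_U$ back to $u\mapsto\psi(u_{12}+u_{23})$.

Embed $H'=\{(a_1,a_2)\in\GL_2(F)^2:\det a_1=\det a_2\}$ in $\GSp_4(F)$ by letting $a_1$ act on $v_1,v_4$ and $a_2$ on $v_2,v_3$. Evaluation on the basis above gives $\vartheta(H')=H$ and
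\begin{equation}\label{E:theta}
\vartheta(t(\det a),a)=m(a),\qquad\vartheta(z(y),1)=n(y),\qquad\vartheta(w,d_2)=w_0 .
\end{equation}

\subsection{Godement sections}

For $\Phi\in\cS(F^2)$, $v\in\cV_\tau$ and a character $\omega$ of $F^\x$, put
\begin{align*}
f_s^\Phi(a;\omega)&=|\det a|^s\int_{F^\x}\Phi((0,c)a)\,\omega(c)|c|^{2s}\,d^\x c,\\
\xi^{\Phi,v}_{\tau,s}(\vartheta(a_1,a_2))&=f_s^\Phi(a_1;\omega_\tau)\,\tau(a_2)v .
\end{align*}
By \eqref{E:theta} and Tate's theory, $\xi^{\Phi,v}_{\tau,s}\in L(2s,\omega_\tau)I^{\rm hol}(\tau,s)$. We use the involution
\[
\hat\Phi(x,y)=\int_{F^2}\Phi(x',y')\psi(x'y-xy')\,dx'\,dy'.
\]

\begin{prop}\label{P:Godement}
We have $M^\dagger(\tau,s)\xi_{\tau,s}^{\Phi,v}=\xi_{\tau^*,1-s}^{\hat\Phi,v}$. The sections $\xi_{\tau,s}^{\Phi,v}$ span $I^{\rm gd}(\tau,s)$ over $R$.
\end{prop}

\begin{proof}
Write $\omega=\omega_\tau$. By \eqref{E:theta}, $M(\tau,s)$ acts only on the factor $f=f^\Phi_s(\,\cdot\,;\omega)$, and replaces it by $a\mapsto\int f(wz(y)a)\,dy$. This function is a multiple of
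\[
\tilde f(a)=\omega^{-1}(\det a)f^{\hat\Phi}_{1-s}(a;\omega^{-1})
\]
by a non-zero scalar independent of $\Phi$ \cite[\S4B]{GJ79}. In view of \eqref{E:normalization}, the first assertion follows if $f$ and $\tilde f$ have the same Whittaker integral. Put $\Phi^\flat(x,\eta)=\int\Phi(x,y)\psi(y\eta)\,dy$. Then
\[
\int_Ff(wz(y))\psi(y)\,dy=\int_{F^\x}\Phi^\flat(c,c^{-1})\,\omega(c)|c|^{2s-1}\,d^\x c .
\]
Since $\hat\Phi^\flat(x,\eta)=\Phi^\flat(-\eta,-x)$, the same formula and the substitution $c\mapsto-c^{-1}$ give the same value for $\tilde f$.

Next we show that the sections with $\Phi(0)=0$ span $I^{\rm hol}(\tau,s)$. They are holomorphic, because $c$ then ranges over a compact subset of $F^\x$. Conversely, let $\xi_s$ be holomorphic. By \eqref{E:theta}, $A(a_1)=\tau(a_2)^{-1}\xi_s(\vartheta(a_1,a_2))$ does not depend on $a_2$, and
\[
A\bigl(\smat{\alpha}{*}{}{\beta}a\bigr)=\omega^{-1}(\beta)|\alpha/\beta|^sA(a).
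\]
Define $\Phi(ek)=A(k)$ for $k\in\GL_2(\fo)$, and $\Phi=0$ outside $e\GL_2(\fo)$. Then $\Phi\in\cS(F^2)\ot R\ot\cV_\tau$ and $\Phi(0)=0$. The functions $f_s^\Phi(\,\cdot\,;\omega)$ and $A$ agree on $\GL_2(\fo)$, hence everywhere. This proves the claim.

Apply the claim and the first assertion to $(\tau^*,1-s)$. They show that the sections $\xi^{\Phi,v}_{\tau,s}$ with $\hat\Phi(0)=0$ span $M^\dagger(\tau^*,1-s)I^{\rm hol}(\tau^*,1-s)$. Finally, $\Phi(0)=0$ and $\hat\Phi(0)=0$ define two distinct hyperplanes, whose sum is $\cS(F^2)$.
\end{proof}

\subsection{Novodvorsky's integrals}\label{SS:Nov}

For the moment let $\pi$ be any irreducible generic representation of $\GSp_4(F)$. Define
\[
Z(s,W,W',\Phi)=\int_{F^\x(Z_2\x Z_2)\backslash H'}W(a_1,a_2)\,W'(a_2)\,f_s^\Phi(a_1;\omega_\pi\omega_\tau)\,d(a_1,a_2).
\]
The factor $L^\Nov(s,\pi\x\tau)$ is the normalized generator of the fractional ideal that these integrals span. The functions $\widetilde W=W\cdot(\omega_\pi^{-1}\circ\nu)$ and $\widetilde W'=W'\cdot(\omega_\tau^{-1}\circ\det)$ belong to $\pi^\vee$ and $\tau^*$. The equation
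\begin{equation}\label{E:FEZ}
Z(1-s,\widetilde W,\widetilde W',\hat\Phi)=\gamma^\Nov(s,\pi\x\tau,\psi)\,Z(s,W,W',\Phi)
\end{equation}
defines $\gamma^\Nov$, and $\epsilon^\Nov=\gamma^\Nov L^\Nov(s,\pi\x\tau)/L^\Nov(1-s,\pi^\vee\x\tau^*)$.

If $\pi$ factors through $G$, then $Z(s,W,W'_v,\Phi)=\Psi(W,\xi^{\Phi,v}_{\tau,s})$ by definition. Proposition~\ref{P:Godement} and \eqref{E:FE2} therefore give the following.

\begin{cor}\label{C:compare}
Let $\pi$ be a representation of $G$ as in Theorem~\ref{T:main}. The integrals $Z(s,W,W',\Phi)$ span $I_{\pi\x\tau}(s)$, and \eqref{E:FEZ} holds with $\gamma^\Nov=\gamma$. Hence $L^\Nov=L$, $\epsilon^\Nov=\epsilon$, and
\begin{equation}\label{E:ideals}
I_{\pi\x\tau^*}(1-s)=\gamma(s,\pi\x\tau,\psi)\,I_{\pi\x\tau}(s).
\end{equation}
\end{cor}

\section{Proof of the main results}\label{S:proof}

\subsection{The upper bound}

\begin{prop}\label{P:upper}
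We have $I_{\pi\x\tau}(s)\subset L(s,\phi_\pi\ot\phi_{\bar\tau})R$.
\end{prop}

\begin{proof}
Put $K'=H'\cap\GL_2(\fo)^2$ and $b=\diag(\alpha\beta,\beta)$. By the Iwasawa decomposition, $Z(s,W,W',\Phi)$ is a constant multiple of
\begin{equation}\label{E:Iwasawa}
\int_{K'}\int_{(F^\x)^3}W(m(b)\vartheta(k))\,W'(bk_2)\,\Phi((0,c)k_1)\,\omega_\tau(c)\,
\frac{|\alpha\beta^2c^2|^s}{|\alpha\beta|^{2}}\,d^\x\alpha\,d^\x\beta\,d^\x c\,dk ,
\end{equation}
where $k=(k_1,k_2)$. Since $\alpha$ and $\beta$ are the simple roots of $G$ evaluated at $m(b)$, the integrand vanishes unless $|\alpha|,|\beta|,|c|\le C$. Here $C$ depends only on $\Phi$ and on an open subgroup fixing $W$. Grouping by the value of $|\alpha\beta^2c^2|$ thus writes \eqref{E:Iwasawa} as
\begin{equation}\label{E:series}
\sum_{j\ge j_0}c_jX^j,\qquad X=q^{-s}.
\end{equation}
Each $c_j$ is an integral over a compact set. These sets and $j_0$ depend only on $C$.

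Suppose first that $\pi$ and $\tau$ are tempered. By Theorem~\ref{T:Whit}(2), the integrand is $O(|\alpha|^{\Re s-2\varepsilon}|\beta|^{2\Re s-\varepsilon}|c|^{2\Re s})$. So the integral converges for $\Re s>0$, and the same holds for $\tau^*$. By \eqref{E:FEZ} and Theorem~\ref{T:gamma},
\[
\epsilon(s,\phi_\pi\ot\phi_\tau,\psi)\,\frac{Z(s,W,W',\Phi)}{L(s,\phi_\pi\ot\phi_\tau)}
=\frac{Z(1-s,W,\widetilde W',\hat\Phi)}{L(1-s,\phi_\pi\ot\phi_\tau^\vee)} .
\]
The left side is holomorphic for $\Re s>0$, and the right side for $\Re s<1$. Both are rational in $q^{-s}$, so they lie in $R$. This proves the tempered case.

In general, place $\pi$ in the family $\pi_\la$ of Theorem~\ref{T:param}(1). Place $\tau$ in a family $\tau_\mu$ of one of the two forms
\[
\tau_0\abs^\mu,\qquad\Ind(\eta_1\abs^{\mu_1},\eta_2\abs^{\mu_2}),
\]
where $\tau_0$ is a unitary discrete series and $\eta_1,\eta_2$ are unitary characters. Let $\phi'_\mu$ be $\phi_{\tau_0}\abs^\mu$ or $\eta_1\abs^{\mu_1}\oplus\eta_2\abs^{\mu_2}$ accordingly. The pair $\zeta=(\la,\mu)$ ranges over some $\C^d$, and $(\pi,\tau)$ corresponds to a point $\zeta^\circ$.

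By Theorem~\ref{T:Whit}(1), given $W$ and $W'$ extend to Whittaker functions $W_\la$ and $W'_\mu$. These have entire values and are fixed by open subgroups independent of $\zeta$. Hence the coefficients $c_j(\zeta)$ in \eqref{E:series} are entire, and $j_0$ can be chosen independent of $\zeta$. Also, $L(s,\phi_\la\ot\phi'_\mu)^{-1}$ is a polynomial in $X$ of degree at most $8$ with entire coefficients. So we have a formal identity
\[
L(s,\phi_\la\ot\phi'_\mu)^{-1}\sum_{j\ge j_0}c_j(\zeta)X^j=\sum_{j\ge j_0}b_j(\zeta)X^j
\]
with all $b_j$ entire.

For $\zeta\in i\R^d$, the functions $W_\la$ and $W'_\mu$ belong to irreducible tempered representations with parameters $\phi_\la$ and $\phi'_\mu$. By the tempered case, only finitely many $b_j(\zeta)$ are then non-zero. Thus $i\R^d$ is the union of the closed sets
\[
E_n=\{\zeta\in i\R^d: b_j(\zeta)=0\text{ for all }j>n\}.
\]
By Baire's theorem some $E_n$ has interior points in $i\R^d$. The entire functions $b_j$ with $j>n$ then vanish identically. Now take $\zeta=\zeta^\circ$.
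\end{proof}

\subsection{Two lower bounds}

We begin with three observations. First, for $W\in\cW(\pi)$ and $W'=W'_v\in\cW(\tau)$,
\begin{equation}\label{E:J}
J(s,W,W'):=\int_{Z_2\backslash\GL_2(F)}W(m(a))W'(a)|\det a|^{s-1}\,da\ \in\ I_{\pi\x\tau}(s).
\end{equation}
To see this, choose a compact open subgroup $\bar N_0$ of $w_0n(F)w_0$ that fixes $W$. Let $\xi_s$ be the holomorphic section that is supported on $Q\bar N_0$ and equals $v$ on $\bar N_0$. Then $\Psi(W,\xi_s)$ is a positive multiple of $J(s,W,W')$.

Second, $x(u)=\frac12\,{}^t(u_{13},u_{23})$ is a homomorphism from $N$ onto $F^2$, and
\[
\psi_U(m(a)um(a)^{-1})=\psi(ea\,x(u)).
\]
Therefore $W(m(a)u)=\psi(ea\,x(u))W(m(a))$ for $u\in N$. Taking $u$ in an open subgroup that fixes $W$, we get:
\begin{equation}\label{E:support}
W(m(a))=0\quad\text{unless $ea$ lies in a compact subset of $F^2$ depending only on $W$.}
\end{equation}

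Third, for $\varphi\in C_c^\infty(N)$ put $\Phi_\varphi(y)=\int_N\varphi(u)\psi(y\,x(u))\,du$. By Fourier inversion, every element of $\cS(F^2)$ has this form. The function $W_\varphi=\int_N\varphi(u)W(\,\cdot\,u)\,du$ lies in $\cW(\pi)$ and satisfies
\begin{equation}\label{E:cutoff}
W_\varphi(m(a))=\Phi_\varphi(ea)\,W(m(a)).
\end{equation}

\subsubsection{Twists by characters}

\begin{lm}\label{L:coprime}
For every character $\chi$ of $F^\x$, the factors $L(s,\phi_\pi\ot\chi)$ and $L(1-s,\phi_\pi\ot\chi^{-1})$ have no pole in common.
\end{lm}

\begin{proof}
Suppose that $s_0$ is a common pole. Then the kernel of the monodromy operator of $\phi_\pi$ contains non-zero vectors on which the Weil group acts by $\chi^{-1}\abs^{-s_0}$ and by $\chi\abs^{s_0-1}$. Their product in $\Sym^2\phi_\pi$ is non-zero, is killed by the monodromy operator, and transforms by $\abs^{-1}$. So $L(s,\Sym^2\phi_\pi)$ has a pole at $s=1$, contrary to Theorem~\ref{T:param}(2).
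\end{proof}

Call $\chi$ an \emph{exponent} of $\tau$ if, for every $\varphi\in\cS(F)$, some $W'\in\cW(\tau)$ satisfies
\[
W'(t(\alpha))=\chi(\alpha)|\alpha|^{1/2}\varphi(\alpha).
\]
The Kirillov model of $\eta\,\St$ shows that $\eta\abs^{1/2}$ is an exponent of it \cite[\S4.7]{Bum97}.

Both $\chi_1$ and $\chi_2$ are exponents of $\Ind(\chi_1,\chi_2)$, when this is of Langlands' type. Indeed, a vector $f$ supported on the open cell has
\[
W'_f(t(\alpha))=\chi_2(\alpha)|\alpha|^{1/2}\int_F f(wz(y))\psi(\alpha y)\,dy,
\]
which accounts for $\chi_2$. For $\chi_1$, exchange the two characters if the representation is irreducible, and use the subrepresentation $\chi_1\abs^{-1/2}\St$ if it is not.

\begin{prop}\label{P:GL1}
If $\chi$ is an exponent of $\tau$, then $L(s,\phi_\pi\ot\chi)\in I_{\pi\x\tau}(s)$.
\end{prop}

\begin{proof}
Let $W\in\cW(\pi)$. Since $W(m(t(\alpha)))=0$ for large $|\alpha|$, we can choose $W'\in\cW(\tau)$ with $W'(t(\alpha))=\chi(\alpha)|\alpha|^{1/2}$ wherever $W(m(t(\alpha)))\ne0$. Let $K_0\subset\GL_2(F)$ be a compact open subgroup that fixes $W\circ m$ and $W'$. Apply \eqref{E:cutoff} with $\Phi_\varphi$ the characteristic function of $eK_0$. The integrand of $J(s,W_\varphi,W')$ is then supported on $Z_2\,t(F^\x)K_0$, on which the quotient measure is proportional to $|\alpha|^{-1}d^\x\alpha\,dk$. So \eqref{E:J} gives
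\begin{equation}\label{E:simple}
\int_{F^\x}W(m(t(\alpha)))\,\chi(\alpha)|\alpha|^{s-3/2}\,d^\x\alpha\ \in\ I_{\pi\x\tau}(s).
\end{equation}

By \eqref{E:support}, the variable $y$ in $\Psi_1(s,W,\chi)$ stays in a compact set independent of $\alpha$. Hence $\Psi_1(s,W,\chi)$ is a finite linear combination of integrals \eqref{E:simple} for right translates of $W$, and it lies in $I_{\pi\x\tau}(s)$.

Choose $W$ so that the left side of \eqref{E:FE1} is $1$. We find that $I_{\pi\x\tau}(s)$ contains $\gamma(s,\phi_\pi\ot\chi,\psi)^{-1}$. Up to a unit this is $B/A$, where
\[
A=L(s,\phi_\pi\ot\chi)^{-1},\qquad B=L(1-s,\phi_\pi\ot\chi^{-1})^{-1}.
\]
The ideal also contains $1=A/A$. By Lemma~\ref{L:coprime} we have $AR+BR=R$, so it contains $1/A$.
\end{proof}

\subsubsection{Induction from $\GL_2$}

\begin{prop}\label{P:GL2}
Suppose that $\tau$ is irreducible and that $\pi\cong\Ind_P^G(\sigma)$, with $\sigma$ an irreducible generic representation of $\GL_2(F)$. Then $L(s,\phi_\sigma^\vee\ot\phi_\tau)\in I_{\pi\x\tau}(s)$.
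\end{prop}

\begin{proof}
Let $\ell$ be a $\psi$-Whittaker functional of the representation $a\mapsto\sigma(a^*)$, which is isomorphic to $\sigma^\vee$. The Whittaker functions of $\pi$ are the Jacquet integrals
\[
W_f(g)=\int_N\ell(f(w_0ug))\,\psi_U(u)^{-1}\,du .
\]
Given $v\in\cV_\sigma$ and $\varphi\in C_c^\infty(N)$, take $f$ supported on $Pw_0N$ with $f(w_0u)=\varphi(u)v$. Since $w_0m(a)=m(a^*)w_0$, the substitution $u\mapsto m(a)um(a)^{-1}$ yields
\[
W_f(m(a))=|\det a|\,\ell(\sigma(a^*)v)\,\Phi_\varphi(-ea).
\]
Thus the integrals \eqref{E:J} include all the integrals
\[
\int_{Z_2\backslash\GL_2(F)}W''(a)W'(a)\Phi(ea)|\det a|^s\,da
\]
with $W''$ in the $\psi$-Whittaker model of $\sigma^\vee$, $W'\in\cW(\tau)$ and $\Phi\in\cS(F^2)$. These are the Rankin--Selberg integrals for $\GL_2\x\GL_2$. They span $L(s,\sigma^\vee\x\tau)R$ \cite[Theorem 2.7]{JPSS83}, and $L(s,\sigma^\vee\x\tau)=L(s,\phi_\sigma^\vee\ot\phi_\tau)$ by the local Langlands correspondence \cite{HT01,Hen00}.
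\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Proposition~\ref{P:upper},
\[
D(s,\tau)=L(s,\pi\x\tau)/L(s,\phi_\pi\ot\phi_{\bar\tau})
\]
is a polynomial in $q^{-s}$ with constant term $1$. We must show that it has no zero. We use two facts.
\begin{enumerate}
\item[(a)] $D(s,\tau)$ and $D(1-s,\tau^*)$ have the same zeros. This follows from \eqref{E:ideals} and Theorem~\ref{T:gamma}.
\item[(b)] If $\phi_\pi\ot\phi_{\bar\tau}=\rho\oplus\rho'$ and $L(s,\rho)\in I_{\pi\x\tau}(s)$, then every zero of $D(s,\tau)$ is a pole of $L(s,\rho')$. Indeed, $L(s,\rho')^{-1}\in D(s,\tau)R$.
\end{enumerate}

Suppose that $\tau=\Ind(\chi_1,\chi_2)$, so that $\tau^*=\Ind(\chi_2^{-1},\chi_1^{-1})$. Let $s_0$ be a zero of $D(s,\tau)$. By (b) and Proposition~\ref{P:GL1} for the exponent $\chi_2$ of $\tau$, the point $s_0$ is a pole of $L(s,\phi_\pi\ot\chi_1)$. By (a) and the same argument for the exponent $\chi_2^{-1}$ of $\tau^*$, it is a pole of $L(1-s,\phi_\pi\ot\chi_1^{-1})$. This contradicts Lemma~\ref{L:coprime}.

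Otherwise $\tau$ is a twist of a discrete series. An unramified twist only shifts $s$, so we may assume that $\tau$ is unitary. In the notation of Theorem~\ref{T:param}(1), put
\[
\rho=\bigoplus_i\phi^\vee_{\sigma_i}\abs^{-\la_i^\circ}\ot\phi_\tau .
\]
Then $L(s,\rho)\in I_{\pi\x\tau}(s)$, as we check for each value of $k$.
\begin{itemize}
\item If $k=0$, or if $k=1$ and $\tau$ is supercuspidal, then $L(s,\rho)=1$.
\item If $k=1$ and $\tau=\eta\,\St$, then $L(s,\rho)$ is a factor of $L(s,\phi_\pi\ot\eta\abs^{1/2})$, and Proposition~\ref{P:GL1} applies.
\item If $k=2$, then induction in stages gives $\pi\cong\Ind_P^G(\sigma)$ with $\rho=\phi_\sigma^\vee\ot\phi_\tau$. Here $\sigma$ is irreducible because $\pi$ is. Proposition~\ref{P:GL2} applies.
\end{itemize}
The complement $\rho'$ of $\rho$ is a sum of bounded parameters twisted by non-negative powers of $\abs$. So $L(s,\rho')$ has no pole with $\Re s>0$, and by (b), $D(s,\tau)$ has no zero there. The same holds for $\tau^*$, so by (a), $D(s,\tau)$ has no zero with $\Re s<1$ either.

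This proves the identity of $L$-factors. Applying it to $\tau$ and $\tau^*$, and using Theorem~\ref{T:gamma}, we obtain the identity of $\epsilon$-factors. \qed

\begin{Remark}
The two $L$-factors in the functional equation can share a pole, even for supercuspidal $\tau$. Let $\tau$ be supercuspidal with trivial central character. Then $\pi=\Ind_P^G(\tau\abs^{1/2})$ is irreducible and generic (type VII in \cite[Table A.1]{RS07}). Both $L(s,\phi_\pi\ot\phi_\tau)$ and $L(1-s,\phi_\pi\ot\phi_\tau)$ have a pole at $s=1/2$. The last step of \cite[\S4]{Che21} proceeds by ruling out shared poles, and it appears not to cover this example. Here the pole is supplied by Proposition~\ref{P:GL2}.
\end{Remark}

\subsection{Proof of Theorem~\ref{T:Nov}}

Write $\omega_\pi=\eta^2$ and $\pi=\pi_1\ot\eta$, so that $\pi_1$ factors through $G$. On $H'$ we have $\nu(a_1,a_2)=\det a_2$. Hence the pairs $(\pi,\tau)$ and $(\pi_1,\tau\ot\eta)$ have the same integrals on each side of \eqref{E:FEZ}, and so the same factors $L^\Nov$ and $\epsilon^\Nov$. They also have the same tensor product parameter, because $\phi_\pi=\phi_{\pi_1}\ot\eta$ \cite[Main Theorem (iv)]{GT11}. Corollary~\ref{C:compare} and Theorem~\ref{T:main}, applied to $(\pi_1,\tau\ot\eta)$, complete the proof. \qed

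\end{document}
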